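# Geometric secluded paths via vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Polishchuk, Sedov and Voronov proved that it is NP-hard to connect two points of a polygonal domain by a path that sees the least area. We give a short proof by reduction from Vertex Cover. The domain is a rectangle containing a slitted screen and one shelf per edge of the graph, and the area estimate amounts to measuring a union of intervals. The coordinates are polynomially bounded integers and the reduction preserves approximation ratios, so it also rules out a PTAS unless P = NP. As a complement, we give a short derivation of the same authors' PTAS for integral exposure.

## 1 Introduction and Related work

A path is *secluded* if little of its surroundings can observe it. Chechik, Johnson, Parter and Peleg [3] studied such paths in graphs, where a path is observed by its neighbors. Buchin, Polishchuk, Sedov and Voronov [2] moved the question to polygonal domains. They proved that minimizing the seen area is NP-hard [2, Theorem 1], showed that shortest paths are optimal when there are no holes, and gave a PTAS for minimizing the integral of the seen area along the path.

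Their hardness proof, the only one we know of, reduces from min2SAT. Each clause is an intersection of two thin corridors. Unrelated corridors intersect too, so the angles at wanted and unwanted crossings have to be compared, which is done with computer algebra. The construction then adds chambers that keep the path out of the corridors, adds gadgets that equalize the areas seen from the literals, and trims the clause gadgets to a common area.

We keep three earlier ideas:

- The path chooses one endpoint of each edge in turn [3].
- Successive choices are placed farther and farther apart, as in the "Christmas tree" of [2].
- A large visible area deters the path from straying [2].

Slitted barriers are also familiar from art gallery reductions, such as [5].

**Contributions and Roadmap.** Section 2 contains our main result, a new proof of the hardness theorem in full. The simplification is to represent a vertex of the graph by a *direction of view* into a single tall room. Two cones with the same directions and nearby apexes almost coincide, while cones with non-overlapping directions are almost disjoint. Thus the seen area counts directions, and no crossing has to be examined. All cones have the same area by construction, and the room itself is the deterrent. The proof also gives hardness of approximation, which is not shown in [2].

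Section 3 is independent of Section 2. It rederives the PTAS for integral exposure from a product formula for visible triangles. Our bound on the number of regions there is larger than the one stated in [2]; we compare the two at the end of that section.

**Notation and Problems formulation.** Let $P$ be a closed polygonal domain with $n$ vertices, and let $s,t\in P$. Two points see each other if the segment between them lies in $P$. We write $V(p)$ for the set seen from $p$, and $|\cdot|$ for area, length or cardinality.

- **Geometric Secluded Path:** find an $s$–$t$ path $\pi$ in $P$ minimizing $\bigl|\bigcup_{p\in\pi}V(p)\bigr|$.
- **Integral Geometric Secluded Path:** find an $s$–$t$ path $\pi$ in $P$ minimizing $E(\pi)=\int_\pi|V(p)|\,dp$.

## 2 Minimizing seen area

**Theorem 1.** *Geometric Secluded Path is NP-hard, even when all coordinates are integers bounded by a polynomial in $n$.*

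**Proof.** We reduce from Vertex Cover, which is NP-hard [6]. Let $G$ have vertices $1,\dots,k$ and edges $e_1,\dots,e_m$, where $m\ge1$. Let $\tau$ be the minimum size of a vertex cover. Put
$$M=10km,\qquad X=3mM,\qquad H=12kX .$$

*The domain* (Figure 1). Start with the rectangle $[-4kH,4kH]\times[-3m-3,H]$, and call its part $y\ge1$ the *room*. Remove the *screen* $|y|<1$. Then do the following for each edge $e_i$.

- Remove *shelf* $i$, the rectangle $|x|<(3i+1)M$, $-3i-1<y<-3i$.
- Open two *slits* $(i,\sigma)$, $\sigma=\pm1$, in the screen, labeled by the two endpoints of $e_i$. Slit $(i,\sigma)$ with label $v$ is the parallelogram
$$|y|\le1,\qquad |x-3\sigma iM-2vy|\le1 .$$

The slits are pairwise disjoint, and the resulting domain $P$ has polynomially bounded integer coordinates. Let $s=(0,-2)$ and $t=(0,-3m-2)$.

```
                  room
#####|########|###########|########|#####   screen
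     |        |     s**********    |
     |      ================= *    |        shelf 1
 ******************************    |
 * ===================================      shelf 2
 *******************t
```

*Figure 1. The domain for two edges, not to scale. Each slit is tilted according to its label (not shown). To get around a shelf, the path (stars) must pass under one of its two slits.*

*What is seen through a slit.* A *sightline* of a slit is a maximal segment in $P$ that meets both the top and the bottom side of the slit. Along a sightline of slit $(i,\sigma)$ with label $v$, the quantity $x-3\sigma iM-2vy$ is an affine function $a+by$ of the height. It lies in $[-1,1]$ at $y=\pm1$, so $|a|+|b|\le1$. Hence
$$|x-3\sigma iM-2vy|\le\max(1,|y|). \tag{1}$$
Since $(2k+1)\cdot3m<M$, it follows that
$$(3i-1)M<\sigma x<(3i+1)M\qquad\text{for }-3i\le y\le1. \tag{2}$$
So the sightline misses shelves $1,\dots,i-1$ and ends on top of shelf $i$.

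Define the *beam* of the slit by
$$1\le y\le H,\qquad (2v-1)y\le x-3\sigma iM\le(2v+1)y .$$
It lies in the room, since $X+(2k+1)H\le4kH$. By (1), the part of any sightline in the room lies in the beam. Conversely, every point of the beam lies on a sightline through the center of the slit.

*Beams count labels.* Take any set of slits, and let $C$ be the set of their labels. At height $y$, a beam with label $v$ is the interval $[(2v-1)y,(2v+1)y]$ shifted by at most $X$. The unshifted intervals have length $2y$, and those of different labels do not overlap. The union of the beams therefore has length between $|C|(2y-2X)$ and $|C|(2y+2X)$ at height $y$. Integrating over $1\le y\le H$ gives an area between $|C|(H^2-2XH)$ and $|C|(H^2+2XH)$. As $2kXH=H^2/6$,
$$\bigl(|C|-\tfrac16\bigr)H^2\ \le\ |\text{union of the beams}|\ \le\ \bigl(|C|+\tfrac16\bigr)H^2. \tag{3}$$

*From a cover to a path.* Fix a minimum vertex cover, and for each $i$ choose a slit $(i,\sigma_i)$ whose label is in the cover. For $i=1,\dots,m$, walk from $(0,-3i+1)$ horizontally to $x=\sigma_i(3i+2)M$, then down by $3$, then back to $x=0$. This is an $s$–$t$ path in $P$.

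At heights $y\ge-3i$ the path satisfies $-\sigma_ix\le(3i-1)M$. By (2), it meets no sightline of the unchosen slit $(i,-\sigma_i)$. So everything it sees in the room lies in the beams of the chosen slits. Outside the room, $P$ has area at most $8kH(3m+4)\le H^2/6$. By (3), the path sees area at most $(\tau+\frac13)H^2$.

*From a path to a cover.* Let $\pi$ be any $s$–$t$ path. If $\pi$ touches the room, it sees the whole room, whose area exceeds $kH^2\ge\tau H^2$.

Otherwise, we claim that for each $i$ the path meets *every* sightline of one of the two slits $(i,\pm1)$. Suppose it missed one sightline of each. These two sightlines, the line $y=1$ and the top of shelf $i$ bound a trapezoid that contains $s$ but not $t$. The path avoids the legs and the top of this trapezoid, and the shelf blocks its bottom. This is a contradiction.

Hence $\pi$ sees an entire beam for each edge. The labels of these beams form a vertex cover, so by (3) the path sees area at least $(\tau-\frac16)H^2$.

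Thus $\tau$ is the integer nearest to the optimal seen area divided by $H^2$. ∎

**Corollary 2.** *Fix $\alpha\ge1$ and $\varepsilon>0$. A polynomial-time algorithm that returns an $\alpha$-approximate polygonal path for Geometric Secluded Path yields a polynomial-time $(\alpha+\varepsilon)$-approximation for Vertex Cover.*

**Proof.** Run the algorithm on the domain above. Compute the region seen by the returned path, which takes polynomial time [10]. Let $C$ be the set of labels of the beams contained in this region. By the proof of Theorem 1, $C$ is a vertex cover and $|C|-\frac16\le\alpha(\tau+\frac13)$. So $|C|\le(\alpha+\varepsilon)\tau$ whenever $\tau\ge\alpha/(2\varepsilon)$. Smaller covers can be found by exhaustive search. ∎

Vertex Cover is NP-hard to approximate within any constant below $\sqrt2$ [7], so the same holds for Geometric Secluded Path. A recent preprint [9] raises the threshold for Vertex Cover to $2$, and Corollary 2 transfers that bound as well.

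## 3 A PTAS for minimizing integral exposure

In the *weighted region problem* (WRP), each face of a polygonal subdivision has a weight, each edge has the smaller weight of its faces, and one seeks an $s$–$t$ path of minimum weighted length. For a subdivision with $N$ vertices, Mitchell and Papadimitriou [8] find a $(1+\varepsilon)$-approximation in time $O(N^8B)$, where $B$ is the bit precision of the input and of $\varepsilon$.

Like [2], we split $V(p)$ into triangles, round along a geometric progression, and solve a WRP. In [2], straight region boundaries are obtained by rewriting $|V(p)|$ as a signed sum. We instead factor the area of each triangle into linear terms and round the factors, so no cancellation has to be controlled.

Assume that the vertices of $P$ and the points $s\ne t$ have integer coordinates in $[0,L]$. As observed in [2], every point sees a whole triangle of a triangulation of $P$, so $\frac12\le|V(p)|\le L^2$. In particular, $E(\pi)\ge\frac12$ for every $s$–$t$ path.

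**Theorem 3.** *Integral Geometric Secluded Path can be $(1+\varepsilon)$-approximated in time polynomial in $n$, $\log L$ and $1/\varepsilon$, by approximating one WRP instance with $O(n^4\varepsilon^{-2}\log^2(nL/\varepsilon))$ convex regions.*

**Proof.** Let $\varepsilon\le1$ be rational, and put
$$\lambda=1+\varepsilon,\qquad \rho=\frac{\varepsilon}{6nL^2},\qquad \delta=\frac{\varepsilon\rho^2}{4nL^3}.$$
The *box* of a vertex is the axis-parallel square of side $2\rho$ centered at it. The boxes are disjoint. A vertex is at distance at least $1/(2L)$ from every nonincident edge, so it sees all points of $P$ in its box.

*The regions.* Let $\mathcal L$ consist of the $O(n^2)$ lines that pass through two vertices, or pass through one vertex and are parallel to an edge. Write each line as $ax+by+c=0$ with $a,b$ coprime integers, and associate with it the function $d(x,y)=|ax+by+c|$. On $P$ we have $d\le2L^2$. Let $\tilde d$ be $d$ rounded up to the sequence $\delta,\delta\lambda,\delta\lambda^2,\dots$

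Cut $P$ along the lines of $\mathcal L$, their parallels $d=\delta\lambda^j\le2L^2$, and the lines supporting the sides of the boxes. These $O(n^2\varepsilon^{-1}\log(nL/\varepsilon))$ lines give the claimed number of convex regions. Every $\tilde d$ is constant inside each region.

*The weights.* Let $p$ be interior to a region outside the boxes. The rays from $p$ through the visible vertices split $V(p)$ into at most $n$ triangles $pqr$. In each, $qr$ lies on an edge $e$, and the sides $pq$ and $pr$ contain vertices $q'$ and $r'$. The triples $(e,q',r')$ change only when $p$ becomes collinear with two vertices (cf. [1]), so they are the same throughout the region.

Let $d_0$ and $d_1$ be the functions of the line $q'r'$ and the line of $e$. Let $d_2$ and $d_3$ be those of the parallels to $e$ through $q'$ and $r'$. Evaluating them at $p$, we get
$$|pqr|=|pq'r'|\cdot\frac{|pq|}{|pq'|}\cdot\frac{|pr|}{|pr'|}=\frac g2\,d_0\cdot\frac{d_1}{d_2}\cdot\frac{d_1}{d_3}, \tag{4}$$
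where $g\le L$ is the greatest common divisor of the coordinates of $r'-q'$. This is a factored form of the area formula used in [2, 4].

Since $p$ is outside the boxes, $d_1/d_2=|pq|/|pq'|\le2L/\rho$. Also, $d_1-d_2$ is a nonnegative integer. So either $d_1=d_2$, or $d_1\ge1$ and $d_2\ge\rho/(2L)\ge\delta$. In both cases, rounding changes $d_1/d_2$ by a factor between $\lambda^{-1}$ and $\lambda$. The same holds for $d_1/d_3$. Finally, $d_0\le\tilde d_0\le\lambda d_0+\delta$.

Let $S$ be the sum of (4) over the triangles, with every $d$ replaced by $\tilde d$. Then $S$ is constant inside the region, and
$$\lambda^{-2}|V(p)|\le S\le\lambda^2\Bigl(\lambda|V(p)|+n\cdot\frac{L\delta}2\cdot\frac{4L^2}{\rho^2}\Bigr)=\lambda^2\Bigl(\lambda|V(p)|+\frac\varepsilon2\Bigr)\le\lambda^4|V(p)|.$$
Give this region the weight $w=\lambda^2S$, and give the regions inside boxes the weight $w=L^2$. Then
$$w(p)\ge|V(p)|\ \text{ everywhere},\qquad w(p)\le\lambda^6|V(p)|\ \text{ outside the boxes}. \tag{5}$$
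These bounds hold on region boundaries too, because $|V(p)|$ is continuous away from the vertices of $P$. Indeed, it is half the integral of the squared viewing distance over all directions. At a non-vertex $p$, that bounded distance is continuous in $p$ for all but finitely many directions.

*The path.* Take any $s$–$t$ path $\pi$. For each box in turn that the path still meets, replace the part between its first and last visit by two segments through the box's vertex. The new path has length at most $3\rho$ in each box, and elsewhere it is part of $\pi$. By (5), its weighted length is at most
$$\lambda^6E(\pi)+3n\rho L^2=\lambda^6E(\pi)+\varepsilon/2\le\lambda^7E(\pi).$$
A $\lambda$-approximate WRP solution therefore has weighted length at most $\lambda^8E(\pi)$. By (5), its exposure is no larger.

All coordinates and weights are rationals computable in polynomial time, so [8] applies after clearing denominators. Rescaling $\varepsilon$ by a constant completes the proof. ∎

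The bound stated in [2] is $O(n^4\varepsilon^{-1}\log(nL))$ regions, and we do not recover it. That figure accounts for overlaying $O(n^2\varepsilon^{-1}\log(nL))$ rays with $O(n^2)$ lines, but it appears to omit crossings among the rays themselves. The direct bound including those crossings is the square of the number of rays, which is essentially the bound of Theorem 3.

## 4 Conclusion

Encoding vertices as directions turns the seen area into the size of a vertex cover, up to scaling and an additive error of $1/3$. This proves strong NP-hardness of Geometric Secluded Path and excludes a PTAS unless P = NP, in contrast with the integral version. Buchin et al. ask for an approximation algorithm for the seen area. Corollary 2 limits the ratio such an algorithm can achieve, and we do not know whether a constant ratio is possible.
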